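\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}
\title[Canonical traces via echelon matrices]{Canonical traces of Schubert cycles and determinantal rings via echelon matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kimura's theorems on the non-Gorenstein locus, the canonical trace and the CTR property of Schubert cycles and determinantal rings.
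A Schubert cycle embeds in the polynomial ring on the entries of an echelon matrix.
There the canonical ideal and its dual are cut out by monomials, and the minors needed to multiply them are block triangular.
The computation works over every Cohen--Macaulay base ring with a canonical module, so a single trace formula yields all three theorems.
\end{abstract}
\maketitle

\section{Introduction}

All rings below are commutative and Noetherian, and the base ring $B$ is nonzero.
The notation in parts (1) and (2) of the following theorems is fixed in Conventions \ref{convG} and \ref{convR}, respectively.

Schubert cycles are the homogeneous coordinate rings of Schubert varieties in Grassmannians, and determinantal rings arise from them by dehomogenization.
Bruns and Vetter \cite{BV} read off the singular locus and the canonical class of such a ring from the blocks and gaps of its defining minor.
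Kimura \cite{K} showed that these data also control the failure of the Gorenstein property.
We give a simpler proof of his three main theorems, the first of which is the following.

\begin{thm}[Theorems \ref{gorG} and \ref{corR}]\label{mainGor}
Let $B$ be any ring.
\begin{enumerate}[\rm(1)]
\item For a prime $\p$ of $G_B(X;\gamma)$, the ring $G_B(X;\gamma)_\p$ is Gorenstein if and only if $B_{\p\cap B}$ is Gorenstein and $J(x;\sigma_i)\not\subseteq\p$ for all $i\in\U$.
\item For a prime $\p$ of $R_B(X;\delta)$, the ring $R_B(X;\delta)_\p$ is Gorenstein if and only if $B_{\p\cap B}$ is Gorenstein and $I(x;\tau_i)\not\subseteq\p$ for all $i\in\fU$.
\end{enumerate}
\end{thm}

On the geometric side, Woo and Yong \cite{WY} characterized the Gorenstein Schubert varieties in type A, and Perrin \cite{P} found the Gorenstein locus of every minuscule Schubert variety.
As in \cite{K}, we deduce Theorem \ref{mainGor} from a formula for the canonical trace.

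\begin{thm}[Theorems \ref{traceG} and \ref{traceR}]\label{mainTrace}
Let $B$ be a Cohen--Macaulay ring with a canonical module $\omega_B$.
\begin{enumerate}[\rm(1)]
\item $G_B(X;\gamma)$ has canonical trace $\tr_B(\omega_B)\prod_{h=1}^{\kappa-\kappa'}\bigl(\bigcap_{i\in\U_h}J(x;\sigma_i)\bigr)$.
\item $R_B(X;\delta)$ has canonical trace $\tr_B(\omega_B)\prod_{h=1}^{\lambda-\lambda'}\bigl(\bigcap_{i\in\fU_h}I(x;\tau_i)\bigr)$.
\end{enumerate}
\end{thm}

If $B$ is a Gorenstein normal domain, then $\tr_B(\omega_B)=B$ and this is \cite[Theorem 1.2]{K}, which extends a theorem of Ficarra, Herzog, Stamate and Trivedi \cite{FHST}.
Since our formula allows a general base, it also decides when the canonical trace is radical.
This is the CTR property of Miyazaki \cite{Miy}, who settled the case of Schubert cycles over a field.

\begin{thm}[Theorems \ref{ctrG} and \ref{corR}]\label{mainCTR}
Let $B$ be a Cohen--Macaulay ring with a canonical module.
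\begin{enumerate}[\rm(1)]
\item $G_B(X;\gamma)$ is CTR if and only if $B$ is CTR and either $\kappa=\kappa'$, or $\kappa-\kappa'=1$ and $B$ is reduced.
\item $R_B(X;\delta)$ is CTR if and only if $B$ is CTR and either $\lambda=\lambda'$, or $\lambda-\lambda'=1$ and $B$ is reduced.
\end{enumerate}
\end{thm}

For reduced $B$ this is \cite[Theorem 1.3]{K}.

We keep one idea from Kimura's proof, which builds on \cite[Theorem 4.3]{Miy}: decompose the canonical ideal and its dual along the level sets of the canonical class, and multiply the factors in pairs.
In \cite{K} this is carried out with the theory of powers and symbolic powers from \cite[Section 9]{BV}, a computation with divisors, and an analysis of straightening relations that involves a multigrading and reduction modulo primes.
The base must then be a normal domain, and base change needs a separate proof.

We work instead with the maximal minors of an echelon matrix.
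The canonical ideal becomes the set of elements divisible by one monomial.
Its dual is found by cancelling a monomial, and the pairing of the factors is the product rule for block triangular determinants.
None of these steps depends on $B$.
Thus the tools just listed and the base change argument all drop out, as do the $\operatorname{Ext}$ computation and the case analysis used for determinantal rings in \cite[Proposition 2.4 and Lemma 4.7]{K}.
From \cite{BV} we still take the standard monomial basis, the description of the canonical module and the dehomogenization map, all of which are inputs to \cite{K} as well.

The echelon embedding and its leading terms are known; see \cite[Section 4]{Miy07}, and \cite[Theorem 3.2.9]{St} for the Grassmannian.
For the rings $K[X]/I_{r+1}(X)$ over a field $K$, a similar embedding was used to study divisorial ideals in \cite{BRW} and to factor minors in \cite{FHST}.

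Section 2 contains the general facts we need and two short lemmas.
Section 3 proves part (1) of each theorem, and Section 4 obtains part (2) by localization.

\section{Preliminaries on trace ideals}

This section shows how to compute a trace over a base ring and how to tell whether the result is radical.

\begin{dfn}
The \emph{trace} $\tr_R(M)$ of an $R$-module $M$ is the sum of the images of all homomorphisms $M\to R$.
A \emph{canonical module} of a Cohen--Macaulay ring $R$ is a finitely generated module $\omega_R$ that localizes to a canonical module at every prime.
In this situation $\tr_R(\omega_R)$ is the \emph{canonical trace}, and $R$ is \emph{CTR} if this ideal is radical.
\end{dfn}

\begin{rem}\label{tracefacts}
Traces of finitely generated modules commute with flat extension \cite[Lemma 1.5]{HHS}.
In particular the canonical trace is determined locally, so it does not depend on the choice of $\omega_R$.
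A prime $\p$ contains it exactly when $R_\p$ is not Gorenstein \cite[Lemma 2.1]{HHS}.
It is nonzero for $R\ne0$, since $\Ass\Hom_R(\omega_R,R)=\Ass R$.
\end{rem}

\begin{lem}\label{tensor}
Let $R$ be a $B$-algebra and $L$ an ideal of $R$ containing a non-zerodivisor $g$.
Suppose that $L'=gR:L$ is free over $B$.
Then for every finitely generated $B$-module $M$,
\[
g\tr_R(L\otimes_BM)=\tr_B(M)\,LL'.
\]
\end{lem}

\begin{proof}
The homomorphisms $L\to R$ are the maps $x\mapsto fx/g$ with $f\in L'$.
By adjunction and the freeness of $L'$,
\[
\Hom_R(L\otimes_BM,R)\cong\Hom_B(M,L')\cong L'\otimes_B\Hom_B(M,B).
\]
So the homomorphisms $L\otimes_BM\to R$ are the finite sums of maps $x\otimes y\mapsto\psi(y)fx/g$ with $f\in L'$ and $\psi\in\Hom_B(M,B)$.
\end{proof}

\begin{rem}\label{ASL}
Let $R$ be a graded algebra with straightening law (ASL) on a finite poset $\Pi$ over $B$.
We use the following facts from \cite[Sections 4 and 5]{BV}.
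The elements of $\Pi$ are homogeneous of positive degree, and the \emph{standard monomials} $\xi_1\cdots\xi_r$, where $r\ge0$ and $\xi_1\le\dots\le\xi_r$ in $\Pi$, form a $B$-basis of $R$.
If $\Psi\subseteq\Pi$ is a poset ideal, then $R\Psi$ is spanned by the standard monomials with $\xi_1\in\Psi$, and $R/R\Psi$ is an ASL over $B$.
Hence $R\Psi\cap R\Psi'=R(\Psi\cap\Psi')$ for poset ideals $\Psi,\Psi'$.
Finally, $R$ is reduced if and only if $B$ is.
\end{rem}

\begin{lem}\label{radical}
Let $R$ be a graded ASL on $\Pi$ over $B$.
Assume that for each degree $s$ occurring in $\Pi$, some $\pi_s\in\Pi$ of degree $s$ satisfies $\pi_s\le\xi$ for all $\xi\in\Pi$ of degree at most $s$.
Let $\Psi_1,\dots,\Psi_N$ be nonempty poset ideals and $\fb\ne0$ an ideal of $B$.
Then $\fc=\fb\prod_{h=1}^NR\Psi_h$ is radical if and only if $\fb$ is radical and either $N=0$, or $N=1$ and $B$ is reduced.
\end{lem}

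\begin{proof}
If $N=0$, then $R/\fc$ is an ASL over $B/\fb$, and Remark \ref{ASL} applies.

Let $N=1$.
The standard basis gives $\fc=\fb R\cap R\Psi_1$, which is radical if $B/\fb$ and $B$ are reduced.
Conversely, let $\fc$ be radical.
Then $B\subseteq R/\fc$ is reduced.
For $c\in\sqrt{\fb}$ and $\xi\in\Psi_1$ we have $c\xi\in\sqrt{\fc}=\fc\subseteq\fb R$, so $c\in\fb$.

Let $N\ge2$.
Let $s_h$ be the least degree of an element of $\Psi_h$, and put $s=\max_hs_h$.
Then $\pi_s$ lies in every $\Psi_h$, so $(c\pi_s)^N\in\fc$ for $0\ne c\in\fb$.
But $c\pi_s$ is nonzero of degree $s<s_1+\dots+s_N$, so it is not in $\fc$.
\end{proof}

\section{Schubert cycles}

We first fix the notation, which agrees with that of \cite{K} except that our $k_i$ is $k(i+1)$ there.

\begin{conv}\label{convG}
(1) Let $X$ be an $m\times n$ matrix of indeterminates, $m\le n$.
For $b=(b_1<\dots<b_m)$, let $[b]$ be the maximal minor with columns $b$, and order these minors componentwise.
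Fix $\gamma=[a]$ and put $\Gamma=\{[b]\mid[b]\ge\gamma\}$.
The \emph{Schubert cycle} $G_B(X;\gamma)$ is the $B$-algebra generated by all maximal minors of $X$, modulo the ideal generated by those outside $\Gamma$.
It is a graded ASL on $\Gamma$, with every element of $\Gamma$ in degree one \cite[Theorem 5.4]{BV}.
For $\sigma\in\Gamma$, the ideal $J(x;\sigma)$ is generated by $\{\xi\in\Gamma\mid\xi\not\ge\sigma\}$.
Throughout this section $R=G_B(X;\gamma)$.

(2) Put $a_{m+1}=n+1$, and let $k_0<\dots<k_t$ be the indices $1\le k\le m$ with $a_{k+1}>a_k+1$.
If there are none, then $R=B[\gamma]$ is a polynomial ring and our theorems are trivial, with $\kappa=\kappa'$ and $\U=\emptyset$.
So we assume $t\ge0$.
Define
\[
\kappa_i=k_i+\#\{c\mid a_{k_i}<c\le n,\ c\notin\{a_1,\dots,a_m\}\}=n-m+2k_i-a_{k_i}.
\]
In terms of the blocks $\beta_j$ and gaps $\chi_j$ of \cite{BV}, this is $\sum_{j=0}^i|\beta_j|+\sum_{j=i}^t|\chi_j|$.
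Put $\kappa=\max_i\kappa_i$ and $\kappa'=\min_i\kappa_i$.
For $1\le h\le\kappa-\kappa'$, let $\U_h$ be the nonempty set of $i\in\{1,\dots,t\}$ such that exactly one of $\kappa_{i-1},\kappa_i$ is at most $\kappa-h$.
The union of the $\U_h$ is $\U=\{i\mid\kappa_{i-1}\ne\kappa_i\}$.

(3) For $0\le i\le t$, obtain $\zeta_i$ from $\gamma$ by replacing the column $a_{k_i}$ with $a_{k_i}+1$.
For $1\le i\le t$, obtain $\sigma_i$ from $\gamma$ by deleting the column $a_{k_{i-1}}$ and inserting $a_{k_i}+1$.
These are the least elements of $\Gamma$ outside the poset ideals
\[
\Omega_i=\{[b]\in\Gamma\mid b_{k_i}=a_{k_i}\}
\quad\text{and}\quad
\Theta_i=\{[b]\in\Gamma\mid b_{k_{i-1}}<a_{k_{i-1}+1}\},
\]
respectively.
Thus $J(x;\zeta_i)=R\Omega_i$ and $J(x;\sigma_i)=R\Theta_i$.
We write $\Omega_S=\bigcap_{i\in S}\Omega_i$.

(4) Divide the rows $1,\dots,m$ into intervals $\rho_0,\dots,\rho_t$ by cutting after $k_0,\dots,k_{t-1}$.
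The $a_j$ with $j\in\rho_i$ and $j\le k_i$ are consecutive integers, and every $[b]\in\Gamma$ has $b_j=a_j$ for $j>k_t$.
So $[b]\in\Gamma$ lies in $\Omega_i$ if and only if $b_j=a_j$ for all $j\in\rho_i$.
It follows that $\Omega_{\{0,\dots,t\}}=\{\gamma\}$ and $\Omega_{i-1}\cup\Omega_i\subseteq\Theta_i$.
\end{conv}

\begin{rem}\label{canonical}
We quote the canonical module from \cite{BV}.
The ring $A=G_\Z(X;\gamma)$ is a Cohen--Macaulay normal domain, the ideals $A\Omega_i$ are primes of height one, and the intersection of symbolic powers
\[
\omega_A=\bigcap_{i=0}^t(A\Omega_i)^{(\kappa_i)}
\]
is a canonical module \cite[Corollary 5.17, Section 6 and Theorem 8.12]{BV}.
If $B$ is Cohen--Macaulay with canonical module $\omega_B$, then $R=A\otimes_\Z B$ is Cohen--Macaulay with canonical module $\omega_A\otimes_\Z\omega_B$ \cite[Theorem 3.6]{BV}.
\end{rem}

Let $Z=(z_{jc})$ be the $m\times n$ \emph{echelon matrix} with $z_{jc}=0$ for $c<a_j$ and independent indeterminates in all other positions.
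Order the monomials of $P=B[Z]$ lexicographically, reading the variables row by row from left to right, and write $\ini(f)$ for the leading monomial of $f$.
Let $u_i=z_{k_i,a_{k_i}}$ be the first nonzero entry of row $k_i$.
The next lemma is essentially known \cite[Section 4]{Miy07}; we check it over an arbitrary $B$.

\begin{lem}\label{embed}
The substitution $X\mapsto Z$ embeds $R$ in $P$.
Under this embedding:
\begin{enumerate}[\rm(1)]
\item standard monomials have leading coefficient $1$ and distinct leading monomials;
\item the exponent of $u_i$ in $\ini(\mu)$ is the number of factors of the standard monomial $\mu$ that lie in $\Omega_i$;
\item $u_i$ divides every element of $\Omega_i$.
\end{enumerate}
\end{lem}

\begin{proof}
If $b_j<a_j$, then the columns $b_1,\dots,b_j$ of $Z$ vanish from row $j$ downwards, so their rank is less than $j$ and $[b]$ maps to zero.
Hence $R\to P$ is well defined.
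For the same reason, the image of $[b]\in\Omega_i$ vanishes on setting $u_i=0$, which gives (3).

The leading term of $[b]\in\Gamma$ is the diagonal product $\prod_jz_{j,b_j}$.
So the variables from row $j$ in $\ini(\mu)$ record the $j$th entries of the factors of $\mu$, with multiplicity.
This gives (2).
As the factors form a chain, these data determine $\mu$, which gives (1).
Injectivity follows from (1).
\end{proof}

From now on $R\subseteq P$.
The shape of $Z$ has one more consequence.
If $[b]\in\Gamma$ and $b_q<a_{q+1}$, then the columns $b_1,\dots,b_q$ vanish below row $q$, so the matrix of $[b]$ is \emph{block triangular}, with a cut after row and column $q$.
For $\gamma$ and $\zeta_i$ this holds for every $q$.
Hence they are monomials of $P$, and in particular non-zerodivisors:
\[
\gamma=\prod_{j=1}^mz_{j,a_j},\qquad\zeta_i=\gamma\,z_{k_i,a_{k_i}+1}/u_i.
\]
For a vector $d=(d_0,\dots,d_t)$ of nonnegative integers, consider the ideal
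\[
L(d)=R\cap u_0^{d_0}\cdots u_t^{d_t}P.
\]

\begin{lem}\label{levels}
\begin{enumerate}[\rm(1)]
\item The standard monomials with at least $d_i$ factors in $\Omega_i$ for every $i$ form a $B$-basis of $L(d)$, and
\[
L(d)=\prod_{h=1}^{\max d}R\,\Omega_{\{i\,\mid\,d_i\ge h\}}.
\]
\item If $N\ge\max d$, then $\gamma^NR:L(d)=L(N-d)$, where $N-d=(N-d_i)_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Call the standard monomials in the statement admissible, and let $Q$ be the displayed product.
Since $\Omega_i$ is a poset ideal, the $h$th smallest factor of an admissible monomial lies in $\Omega_i$ whenever $h\le d_i$.
So admissible monomials lie in $Q$, and $Q\subseteq L(d)$ by Lemma \ref{embed}(3).

It remains to see that they span $L(d)$.
Expand $0\ne f\in L(d)$ in standard monomials, and let $c\mu$ be the nonzero term with the largest $\ini(\mu)$.
Then $\ini(\mu)$ occurs in $f$, so it is divisible by each $u_i^{d_i}$, and $\mu$ is admissible by Lemma \ref{embed}(2).
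Now $f-c\mu\in L(d)$ has fewer terms, and induction applies.

(2) By (1) we have $L(d)L(N-d)\subseteq L(N,\dots,N)=\gamma^NR$.
Conversely, let $f\in R$ satisfy $fL(d)\subseteq\gamma^NR$, and fix $i$.
In the monomial $g=\gamma^{d_i}\zeta_i^{N-d_i}$, the variable $u_i$ has exponent $d_i$ and every other $u_j$ has exponent $N$.
So $g\in L(d)$, and $u_i^N$ divides $fg$.
Therefore $u_i^{N-d_i}$ divides $f$.
\end{proof}

The factors in Lemma \ref{levels}(1) that belong to complementary sets are easy to multiply.

\begin{lem}\label{pair}
Partition $\{0,\dots,t\}$ into nonempty sets $S$ and $T$, and let $U$ be the set of $i\in\{1,\dots,t\}$ for which $i-1$ and $i$ lie in different parts.
Then
\[
R\Omega_S\cdot R\Omega_T=\gamma\bigcap_{i\in U}J(x;\sigma_i).
\]
\end{lem}

\begin{proof}
Cut the rows after $k_{i-1}$ for each $i\in U$.
Each resulting interval is a union of sets $\rho_i$ whose indices lie all in $S$ or all in $T$.
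Write a sequence as $b=(b',b'')$, where $b'$ collects the entries on the intervals of the first kind and $b''$ the others.

Put $\Theta=\bigcap_{i\in U}\Theta_i$.
A sequence $b$ defines an element of $\Theta$ if and only if, on every interval $\{p,\dots,q\}$,
\[
b_p<\dots<b_q<a_{q+1}\quad\text{and}\quad b_j\ge a_j\ \ (p\le j\le q).
\]
Thus $b'$ and $b''$ can be chosen independently.
The matrix of such a minor is block triangular at every cut, so $[b',b'']=f(b')g(b'')$, where $f$ and $g$ are the products of the diagonal minors of the two kinds.
Consequently
\[
[a',b'']\cdot[b',a'']=[a',a'']\cdot[b',b'']=\gamma\,[b',b''].
\]
Since $\Omega_{i-1}\cup\Omega_i\subseteq\Theta_i$, both $\Omega_S$ and $\Omega_T$ lie in $\Theta$.
By Convention \ref{convG}(4), they consist of the elements of $\Theta$ of the form $[a',b'']$ and $[b',a'']$, respectively.
Hence $\{\xi\nu\mid\xi\in\Omega_S,\ \nu\in\Omega_T\}=\gamma\Theta$, and $\Theta$ generates $\bigcap_{i\in U}J(x;\sigma_i)$ by Remark \ref{ASL}.
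\end{proof}

We can now compute the canonical trace.

\begin{thm}\label{traceG}
If $B$ is Cohen--Macaulay with canonical module $\omega_B$, then
\[
\tr_R(\omega_R)=\tr_B(\omega_B)\prod_{h=1}^{\kappa-\kappa'}\Bigl(\bigcap_{i\in\U_h}J(x;\sigma_i)\Bigr).
\]
\end{thm}

\begin{proof}
Put $d=(\kappa_0,\dots,\kappa_t)$.
Over $\Z$, Lemma \ref{levels}(1) gives $(A\Omega_i)^k=A\cap u_i^k\Z[Z]$ for $k\ge1$.
This is the contraction of a primary ideal, so it is primary and equals $(A\Omega_i)^{(k)}$.
Thus $\omega_A$ is the ideal $L(d)$ of $A$.
The basis of $L(d)$ does not depend on the base ring, so we may take $\omega_R=L(d)\otimes_B\omega_B$ by Remark \ref{canonical}.
As $\gamma^\kappa\in L(d)$ and $L(\kappa-d)$ is $B$-free, Lemmas \ref{tensor} and \ref{levels}(2) give
\[
\gamma^\kappa\tr_R(\omega_R)=\tr_B(\omega_B)\,L(d)\,L(\kappa-d).
\]
Let $S_h=\{i\mid\kappa_i\le\kappa-h\}$, with complement $T_h=\{i\mid\kappa_i\ge\kappa-h+1\}$.
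By Lemma \ref{levels}(1),
\[
L(d)=\gamma^{\kappa'}\prod_{h=1}^{\kappa-\kappa'}R\Omega_{T_h},\qquad
L(\kappa-d)=\prod_{h=1}^{\kappa-\kappa'}R\Omega_{S_h}.
\]
Lemma \ref{pair} gives $R\Omega_{S_h}\cdot R\Omega_{T_h}=\gamma\bigcap_{i\in\U_h}J(x;\sigma_i)$.
Multiply over $h$ and cancel $\gamma^\kappa$.
\end{proof}

The other two theorems are read off from this formula.

\begin{thm}\label{gorG}
Let $B$ be any ring, $\p$ a prime of $R$, and $\q=\p\cap B$.
Then $R_\p$ is Gorenstein if and only if $B_\q$ is Gorenstein and $J(x;\sigma_i)\not\subseteq\p$ for all $i\in\U$.
\end{thm}

\begin{proof}
The map $B_\q\to R_\p$ is flat and local, so $B_\q$ is Gorenstein if $R_\p$ is \cite[Theorem 23.4]{Mat}.
We may therefore replace $B$ by $B_\q$ and assume that it is Gorenstein.
By Theorem \ref{traceG}, $\p$ then contains the canonical trace exactly when it contains some $J(x;\sigma_i)$ with $i\in\U$.
Now use Remark \ref{tracefacts}.
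\end{proof}

\begin{thm}\label{ctrG}
Let $B$ be Cohen--Macaulay with a canonical module.
Then $R$ is CTR if and only if $B$ is CTR and either $\kappa=\kappa'$, or $\kappa-\kappa'=1$ and $B$ is reduced.
\end{thm}

\begin{proof}
Apply Lemma \ref{radical} to the formula of Theorem \ref{traceG}, with $\pi_1=\gamma$, $\fb=\tr_B(\omega_B)$ and $\Psi_h=\bigcap_{i\in\U_h}\Theta_i$.
Each $\Psi_h$ contains $\gamma$.
\end{proof}

\section{Determinantal rings}

A Laurent polynomial ring over a determinantal ring is a localization of a Schubert cycle.
This is enough to transfer the trace formula.

\begin{conv}\label{convR}
(1) Let $X$ be an $m\times n$ matrix of indeterminates, where $m,n\ge1$ are arbitrary.
Denote its minors by their rows and columns, and order them by
\[
[c_1,\dots,c_r|d_1,\dots,d_r]\le[e_1,\dots,e_s|f_1,\dots,f_s]
\iff r\ge s\text{ and }c_j\le e_j,\ d_j\le f_j\text{ for }j\le s.
\]
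Fix a minor $\delta=[c_1,\dots,c_r|d_1,\dots,d_r]$ with $r\ge1$, and let $\Delta$ be the set of minors $\xi\ge\delta$ of positive size.
The \emph{determinantal ring} $R_B(X;\delta)$ is $B[X]$ modulo the minors of positive size outside $\Delta$.
It is a graded ASL on $\Delta$, the degree of a minor being its size \cite[Theorem 5.3]{BV}.
We regard the empty minor $1$ as larger than every element of $\Delta$.
For $\tau\in\Delta\cup\{1\}$, the ideal $I(x;\tau)$ is generated by $\{\xi\in\Delta\mid\xi\not\ge\tau\}$.
Throughout this section $R=R_B(X;\delta)$.

(2) Let $\widetilde X$ be $X$ with $m$ further columns of indeterminates on the right, and specialize these columns to the antidiagonal permutation matrix.
We recall the effect from \cite[Sections 4 and 5]{BV}.
Up to sign, the maximal minors of $\widetilde X$ are mapped onto the minors of $X$, including $1$, by an isomorphism of posets.
Let $\widetilde\delta$ correspond to $\delta$, and put $G=G_B(\widetilde X;\widetilde\delta)$.
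The specialization induces a surjection $\varphi\colon G\to R$ with kernel $(\varepsilon-1)G$, where $\varepsilon=\pm[n+1,\dots,n+m]$ is the minor sent to $1$.

(3) Write $\lambda_i,\lambda,\lambda',\fU_h,\fU,\widetilde\tau_i$ for the data $\kappa_i,\kappa,\kappa',\U_h,\U,\sigma_i$ that Convention \ref{convG} attaches to $\widetilde\delta$.
Let $\tau_i\in\Delta\cup\{1\}$ correspond to $\widetilde\tau_i$.
\end{conv}

\begin{thm}\label{traceR}
If $B$ is Cohen--Macaulay with canonical module $\omega_B$, then $R$ is Cohen--Macaulay with a canonical module, and
\[
\tr_R(\omega_R)=\tr_B(\omega_B)\prod_{h=1}^{\lambda-\lambda'}\Bigl(\bigcap_{i\in\fU_h}I(x;\tau_i)\Bigr).
\]
\end{thm}

\begin{proof}
The graded ring $G[\varepsilon^{-1}]$ has the unit $\varepsilon$ in degree one, so it is a Laurent polynomial ring over its degree zero part.
This identifies it with $R[\varepsilon^{\pm1}]$, and $\varphi$ with the substitution $\varepsilon=1$.
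Being the quotient of $G[\varepsilon^{-1}]$ by the non-zerodivisor $\varepsilon-1$, the ring $R$ is Cohen--Macaulay with a canonical module.
Both $\omega_R$ and $\omega_G$ extend to canonical modules of $R[\varepsilon^{\pm1}]$; see \cite[Section 3.3]{BH} for these standard facts.
By Remark \ref{tracefacts},
\[
\tr_R(\omega_R)\,R[\varepsilon^{\pm1}]=\tr_G(\omega_G)\,G[\varepsilon^{-1}].
\]
Setting $\varepsilon=1$ gives $\tr_R(\omega_R)=\varphi(\tr_G(\omega_G))$.
By Remark \ref{ASL}, the ideals $\bigcap_{i\in\fU_h}J(x;\widetilde\tau_i)$ and $\bigcap_{i\in\fU_h}I(x;\tau_i)$ are generated by corresponding poset ideals, so $\varphi$ maps the first onto the second.
Theorem \ref{traceG} finishes the proof.
\end{proof}

\begin{thm}\label{corR}
Theorems {\rm\ref{mainGor}(2)} and {\rm\ref{mainCTR}(2)} hold.
\end{thm}

\begin{proof}
The proof of Theorem \ref{gorG} uses only flatness over $B$ and the trace formula.
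With Theorem \ref{traceR} it therefore gives Theorem \ref{mainGor}(2).

For $1\le s\le r$, take the truncation $\pi_s=[c_1,\dots,c_s|d_1,\dots,d_s]$ of $\delta$, as in \cite[Lemma 4.7]{K}.
By the definition of the order, $\pi_s\in\Delta$ and $\pi_s\le\xi$ for every $\xi\in\Delta$ of size at most $s$.
The poset ideals $\Psi_h=\{\xi\in\Delta\mid\xi\not\ge\tau_i\text{ for all }i\in\fU_h\}$ contain $\delta$.
So Lemma \ref{radical}, applied to Theorem \ref{traceR} with $\fb=\tr_B(\omega_B)$, gives Theorem \ref{mainCTR}(2).
\end{proof}

We end with the classical determinantal rings.

\begin{ex}
Let $\delta=[1,\dots,r|1,\dots,r]$ with $1\le r<\min\{m,n\}$, so that $R=B[X]/I_{r+1}(X)$.
Here $\widetilde\delta=[1,\dots,r,n+1,\dots,n+m-r]$, which gives $t=1$, $\lambda_0=n+r$, $\lambda_1=m+r$ and $I(x;\tau_1)=I_r(X)R$.
For every Cohen--Macaulay ring $B$ with a canonical module we obtain
\[
\tr_R(\omega_R)=\tr_B(\omega_B)\,I_r(X)^{|n-m|}R.
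\]
Over a field this is \cite[Theorem 1.1]{FHST}, and Lemma \ref{pair} specializes to the product formula for row and column ideals on which that proof rests.
If $B=K[y]/(y^2)$ for a field $K$, then $R$ is CTR only for $m=n$, whereas for $B=K$ it is CTR whenever $|n-m|\le1$.
\end{ex}

\end{document}
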